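\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gl}{\operatorname{gl.dim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\begin{document}
\title{Orthogonal pairs and a reduction of the Cartan determinant conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

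\begin{abstract}
The Cartan determinant conjecture is known when every simple module has projective dimension at most two. We show that allowing a single simple module of projective dimension three makes it as hard as the whole conjecture in global dimension three. More generally, for each $d\ge3$ the conjecture in global dimension at most $d$ reduces to algebras in which $\Ext^d$ is non-zero for at most one pair of simple modules. This is a reduction only: we do not settle the conjecture.
\end{abstract}
\maketitle

Let $A$ be a finite dimensional algebra with simple modules $S_1,\ldots,S_n$ and their projective covers $P_1,\ldots,P_n$. The \emph{Cartan matrix} $C_A$ has as its $(i,j)$-entry the multiplicity of $S_j$ in $P_i$. Eilenberg \cite{Ei} showed that $\det C_A=\pm1$ if $\gl A<\infty$, and the \emph{Cartan determinant conjecture} predicts that the sign is $+1$. It has been proved for positively graded algebras \cite{W}, left serial rings \cite{BFVZ}, rings with radical cube zero \cite{FZ}, quasi-hereditary rings \cite{BF} and representation-finite algebras \cite{En,CG}. Analogues for DG algebras and varieties are studied in \cite{O,LSZ}. Our starting point is the following theorem of Zacharia \cite{Z}.

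\begin{proposition}\label{zacharia}
If every simple $A$-module has projective dimension at most two, then $\det C_A=1$.
\end{proposition}

One might hope to reach global dimension three by induction on the number of simple modules of projective dimension three. We show that the first step of such an induction already contains the whole problem. Our tool is the following notion.

\begin{definition}
A pair $(M,N)$ of modules over an algebra $B$ is \emph{orthogonal} if $\Ext^i_B(M,N)=0$ for all $i\ge0$.
\end{definition}

There is no condition on $\Ext^i_B(N,M)$. We use a class in $\Ext^2_B(N,M)$ to change the algebra without changing its Cartan determinant.

\medskip
In what follows $K$ is an arbitrary field, $\otimes=\otimes_K$ and $D=\Hom_K(-,K)$. Algebras and modules are finite dimensional over $K$, and modules are right modules. Morphisms and Yoneda products are composed from right to left. We write $\pd$ and $\id$ for projective and injective dimension, and $\Omega$ for the syzygy in a minimal projective resolution.

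\section{Main results}

Our first result moves all extensions of top degree to one new simple module.

\begin{theorem}\label{main1}
Let $d\ge3$ and let $A$ be an algebra with $\gl A\le d$. Then there are an algebra $\Lambda$ and a primitive idempotent $e\in\Lambda$, with corresponding simple module $S_e$, such that the following hold.
\begin{itemize}
\item[(a)] $\Lambda/\Lambda e\Lambda\simeq A$, and $e\Lambda e$ is local with radical square zero and residue field $K$.
\item[(b)] $\gl\Lambda\le d$ and $\det C_\Lambda=\det C_A$.
\item[(c)] Every simple $\Lambda$-module other than $S_e$ has projective dimension at most $d-1$.
\item[(d)] $\id_\Lambda S_e\le d-1$. If $T$ is a simple $A$-module with $\id_AT\le d-1$, then $\id_\Lambda T\le d-1$.
\end{itemize}
\end{theorem}

Part (d) allows us to repeat the construction on the other side.

\begin{theorem}\label{main2}
Let $d\ge3$ and let $A$ be an algebra with $n$ simple modules and $\gl A\le d$. Then there is an algebra $\Gamma$ with $n+2$ simple modules such that $\gl\Gamma\le d$, $\det C_\Gamma=\det C_A$, and $\Ext^d_\Gamma(S,T)\neq0$ for at most one ordered pair $(S,T)$ of simple modules.
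\end{theorem}

To state the consequence for $d=3$, let $\Lambda$ have finite global dimension. Let $E_\Lambda$ be the matrix whose $(i,j)$-entry is the alternating sum of the multiplicities of $P_j$ in the terms of the minimal projective resolution of $S_i$. For a primitive idempotent $e$, let $E_{\Lambda,e}$ be obtained by deleting the row and the column of $S_e$. We call $(\Lambda,e)$ \emph{almost two-dimensional} if $\pd S_e\le3$, all other simple modules have projective dimension at most two, and $e\Lambda e$ has radical square zero. For a bound quiver algebra of this kind, $E_{\Lambda,e}$ depends only on the numbers of arrows and minimal relations between the vertices other than $e$.

\begin{corollary}\label{main3}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\det C_A=1$ for every $K$-algebra $A$ with $\gl A\le3$.
\item[(b)] $\det C_\Lambda=1$ for every almost two-dimensional pair $(\Lambda,e)$ over $K$.
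\item[(c)] $\det E_{\Lambda,e}>0$ for every almost two-dimensional pair $(\Lambda,e)$ over $K$.
\item[(d)] $\det C_\Gamma=1$ for every $K$-algebra $\Gamma$ with $\gl\Gamma\le3$ in which $\Ext^3$ is non-zero for at most one ordered pair of simple modules.
\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[(a)] We do not prove or disprove the conditions in Corollary \ref{main3}. Our construction also does not lower the global dimension: if $\gl A=d$, then $\pd_\Lambda S_e=d$ by \eqref{top} below.
\item[(b)] Hochschild extensions by a tensor product of a left and a right module occur in Parshall and Scott's inductive construction of quasi-hereditary algebras \cite{PS}. Homological dimensions of trivial extensions are studied in \cite{FGR}, and tensor nilpotence is used to compare global dimensions in \cite{CLMS}. Proposition \ref{extension} below is a statement of this kind. The additional ingredient is the orthogonal pair in Proposition \ref{pair}.
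\end{itemize}
\end{remark}

\section{Orthogonal pairs and Hochschild extensions}

Let $M$ and $N$ be modules over an algebra $B$, and consider the $B$-bimodule
\[I:=DN\otimes M\simeq\Hom_K(N,M).\]
There is a standard isomorphism \cite[Chapter IX]{CE}
\begin{equation}\label{HH}
\HH^2(B,I)\simeq\Ext^2_B(N,M).
\end{equation}
It sends $\eta:B\to I[2]$ to the composite of $N\Lotimes_B\eta$ with the evaluation map $N\Lotimes_BI[2]\to M[2]$. Thus each $\xi\in\Ext^2_B(N,M)$ determines an extension of algebras
\[0\to I\to B_\xi\to B\to0,\qquad I^2=0.\]
The algebras $B$ and $B_\xi$ have the same simple modules. For $B$-modules $X$ and $Y$ we put
\[F^j(X,Y):=\bigoplus_{a+b=j}\Ext^a_B(X,N)\otimes\Ext^b_B(M,Y).\]

\begin{proposition}\label{extension}
Let $\gl B<\infty$, let $(M,N)$ be orthogonal, and let $\Lambda:=B_\xi$.
\begin{itemize}
\item[(a)] For $B$-modules $X$ and $Y$ there is a long exact sequence
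\[F^{i-2}(X,Y)\xrightarrow{\partial}\Ext^i_B(X,Y)\to\Ext^i_\Lambda(X,Y)\to F^{i-1}(X,Y)\xrightarrow{\partial}\Ext^{i+1}_B(X,Y).\]
On the summand with $a=0$ we have $\partial(f\otimes g)=\pm g\xi f$.
\item[(b)] $\gl\Lambda<\infty$ and $\det C_\Lambda=\det C_B$.
\end{itemize}
\end{proposition}

To apply this we need an orthogonal pair through which all extensions of top degree factor. We construct one after adding a vertex.

Let $d\ge3$ and $\gl A\le d$. Put $L:=\Omega^2(DA)$ and take a projective cover $\pi:P\to L$, so that $\ker\pi=\Omega^3(DA)$. Let
\[B:=\begin{pmatrix}K&P\\0&A\end{pmatrix}\]
be the one-point extension of $A$ by $P$, and let $e$ be the idempotent of the new vertex. A $B$-module is a triple $(V,X,\alpha)$ consisting of a vector space $V$, an $A$-module $X$ and a linear map $\alpha:V\to\Hom_A(P,X)$. We identify $A$-modules with the triples having $V=0$. Choose a subspace $U$ such that
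\begin{equation}\label{complement}
\Hom_A(P,DA)=U\oplus\Hom_A(L,DA)\pi,
\end{equation}
and define
\[M:=(K,\ L,\ 1\mapsto\pi),\qquad N:=(U,\ DA,\ \text{inclusion}).\]

\begin{proposition}\label{pair}
With this notation the following hold.
\begin{itemize}
\item[(a)] $\gl B\le d$, $\pd_BS_e\le1$ and $\det C_B=\det C_A$.
\item[(b)] The pair $(M,N)$ is orthogonal, and $\pd_BM\le d-2$.
\item[(c)] $\Ext^a_B(X,N)=0$ for every $A$-module $X$ and every $a>0$. Moreover $\Ext^a_B(S_e,N)=0$ for $a\neq1$, and $\Ext^1_B(S_e,N)\simeq DL$.
\item[(d)] There is a class $\xi\in\Ext^2_B(N,M)$ such that the map
\[\Hom_B(S,N)\otimes\Ext^{d-2}_B(M,Y)\to\Ext^d_B(S,Y),\qquad f\otimes g\mapsto g\xi f,\]
is surjective for every simple $A$-module $S$ and every $B$-module $Y$.
\end{itemize}
\end{proposition}

\section{An example}

Let $A$ be the path algebra of $1\to2\to3\to4$ modulo all paths of length two, so that $\gl A=3$. The only non-projective indecomposable injective module is $S_1$. Hence $L=S_3$, $P=P_3$, $\Omega^3(DA)=P_4$ and $\dim U=1$. With the vertices ordered as $1,2,3,4,e$, the dimension vectors of $M$ and $N$ are $(0,0,1,0,1)$ and $(2,2,2,1,1)$. For $\Lambda=B_\xi$ we obtain
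\[C_B=\begin{pmatrix}1&1&0&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&0\\0&0&1&1&1\end{pmatrix},\qquad
C_\Lambda=\begin{pmatrix}1&1&2&0&2\\0&1&3&0&2\\0&0&3&1&2\\0&0&1&1&1\\0&0&2&1&2\end{pmatrix}.\]
Both determinants are $1$, and $e\Lambda e\simeq K[x]/(x^2)$. The only non-zero third extension group between simple $A$-modules is $\Ext^3_A(S_1,S_4)=K$. Over $\Lambda$ it vanishes, and $\Ext^3_\Lambda(S_e,S_4)=K$ appears instead.

\section{Proofs of our results}

\subsection{Proof of Proposition \ref{extension}}

For a $B$-module $X$ we have
\begin{equation}\label{tensor}
X\Lotimes_BDN\simeq D\RHom_B(X,N)\simeq\bigoplus_{a\ge0}D\Ext^a_B(X,N)[a].
\end{equation}
In particular, orthogonality gives $M\Lotimes_BDN=0$, and hence $I\Lotimes_BDN=0$.

\begin{lemma}\label{triangle}
In the derived category of $B$-bimodules there is a triangle
\[I[1]\to B\Lotimes_\Lambda B\to B\xrightarrow{\eta}I[2],\]
where $\eta$ corresponds to $\pm\xi$ under \eqref{HH}.
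\end{lemma}

\begin{proof}
Represent $W:=B\Lotimes_\Lambda B$ by the bar complex $(B\otimes\Lambda^{\otimes j}\otimes B)_{j\ge0}$. Let $Z$ be the fibre of $W\to H_0(W)=B$. Applying $-\Lotimes_\Lambda B$ to $0\to I\to\Lambda\to B\to0$, we obtain isomorphisms of left modules
\begin{equation}\label{homology}
H_j(Z)\simeq\Tor^\Lambda_{j-1}(I,B)\simeq DN\otimes\Tor^\Lambda_{j-1}(M,B)\qquad(j\ge1).
\end{equation}
So each homology group of $Z$ is a sum of copies of $DN$ as a left $B$-module. Since $H_j(Z)=0$ for $j\le0$, it follows that $I\Lotimes_BZ=0$. Therefore
\[I\Lotimes_\Lambda B\simeq I\Lotimes_BW\simeq I,\]
and \eqref{homology} gives $H_j(Z)=0$ for $j\ge2$. Thus $Z\simeq I[1]$, and we have the triangle.

The class $\eta$ is represented, up to sign, by the exact sequence
\[0\to I\to C\to B\otimes B\to B\to0.\]
Here $C$ is the cokernel of $B\otimes\Lambda^{\otimes2}\otimes B\to B\otimes\Lambda\otimes B$, and $u\in I$ is sent to the class of $1\otimes u\otimes1$. Choose a linear section $s:B\to\Lambda$. In $C$ we have
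\[b\otimes s(b')\otimes1-1\otimes s(bb')\otimes1+1\otimes s(b)\otimes b'=1\otimes\bigl(s(b)s(b')-s(bb')\bigr)\otimes1.\]
Comparison with the bar resolution of $B$ shows that the sequence has the Hochschild cocycle $(b,b')\mapsto s(b)s(b')-s(bb')$. This is the cocycle of the extension $\Lambda$.
\end{proof}

(a) Applying $X\Lotimes_B-$ to Lemma \ref{triangle} gives a triangle
\[X\Lotimes_BI[1]\to X\Lotimes_\Lambda B\to X\to X\Lotimes_BI[2].\]
Now take morphisms to $Y[i]$ in the derived category of $B$. By adjunction and by \eqref{tensor},
\[\Hom(X\Lotimes_\Lambda B,Y[i])\simeq\Ext^i_\Lambda(X,Y),\qquad\Hom(X\Lotimes_BI,Y[j])\simeq F^j(X,Y).\]
This gives the long exact sequence. For $f\in\Hom_B(X,N)$, the element $f\otimes g$ corresponds to the composite
\[X\Lotimes_BI\xrightarrow{f\otimes1}N\Lotimes_BI\to M\xrightarrow{g}Y[j].\]
The formula for $\partial$ follows from the naturality of $-\Lotimes_B\eta$ and from \eqref{HH}.

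(b) Since $\gl B<\infty$, part (a) shows that $\Ext^i_\Lambda$ vanishes on all pairs of simple modules for large $i$. Hence $\gl\Lambda<\infty$.

Identify $K_0(\proj\Lambda)$ with $K_0(\proj B)$ by lifting idempotents. Let $c_\Lambda$ and $c_B$ be the Cartan maps from this group to the free abelian group on the simple modules. For an idempotent $\varepsilon\in\Lambda$ there is an exact sequence
\[0\to D(N\varepsilon)\otimes M\to\varepsilon\Lambda\to\varepsilon B\to0.\]
Define $\lambda:K_0(\proj B)\to\Z$ by $\lambda([Q]):=\dim_K\Hom_B(Q,N)$. Let $\mu\in K_0(\proj B)$ be the class of a finite projective resolution of $M$, so that $c_B(\mu)=[M]$. The sequence above shows that
\[c_\Lambda(x)=c_B\bigl(x+\lambda(x)\mu\bigr).\]
The map $x\mapsto x+\lambda(x)\mu$ has determinant
\[1+\lambda(\mu)=1+\sum_{i\ge0}(-1)^i\dim_K\Ext^i_B(M,N)=1.\]
Thus $\det C_\Lambda=\det C_B$.\qed

\subsection{Proof of Proposition \ref{pair}}

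(a) Projective $A$-modules are projective over $B$, so an $A$-module has the same minimal projective resolution over both algebras. The sequence $0\to P\to eB\to S_e\to0$ gives $\pd_BS_e\le1$, and hence $\gl B\le d$. The matrix $C_B$ is block triangular with diagonal blocks $C_A$ and $(1)$.

(b) There is an exact sequence
\begin{equation}\label{resolution}
0\to\Omega^3(DA)\to eB\to M\to0.
\end{equation}
Since $\pd_A\Omega^3(DA)\le d-3$, we have $\pd_BM\le d-2$.

The $B$-module $J:=(\Hom_A(P,DA),DA,1)$ represents the exact functor $(V,X,\alpha)\mapsto\Hom_A(X,DA)$, so it is injective. The module $S_e$ is also injective. Put $Q:=\Hom_A(P,DA)/U$. Then
\[0\to N\to J\to Q\otimes S_e\to0\]
is an injective resolution. Therefore $\RHom_B((V,X,\alpha),N)$ is the complex
\begin{equation}\label{complex}
\Hom_A(X,DA)\to\Hom_K(V,Q),\qquad h\mapsto\bigl(v\mapsto h\,\alpha(v)+U\bigr),
\end{equation}
placed in degrees $0$ and $1$. For the module $M$ this is the map $h\mapsto h\pi+U$, which is bijective by \eqref{complement}. So $(M,N)$ is orthogonal.

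(c) Take $V=0$, respectively $(V,X)=(K,0)$, in \eqref{complex}. By \eqref{complement} we have $Q\simeq\Hom_A(L,DA)\simeq DL$.

(d) Let $\xi_0\in\Ext^2_B(DA,L)$ be the class given by the minimal projective resolution of $DA$. Let $\iota:L\to M$ and $\kappa:DA\to N$ be the inclusions. Their cokernels are sums of copies of $S_e$, so they have projective dimension at most one. Consequently there is $\xi\in\Ext^2_B(N,M)$ with $\xi\kappa=\iota\xi_0$.

Choose an embedding $j:S\to DA$ and put $f:=\kappa j$. The map $g\mapsto g\xi f=g\iota\xi_0j$ is the composite
\[\Ext^{d-2}_B(M,Y)\to\Ext^{d-2}_B(L,Y)\to\Ext^d_B(DA,Y)\to\Ext^d_B(S,Y).\]
The first map is surjective because $d\ge3$ gives $\Ext^{d-1}_B(S_e,Y)=0$. The second is bijective by dimension shifting. The third is surjective because $\gl B\le d$.\qed

\subsection{Proof of Theorem \ref{main1}}

Take $B$, $M$, $N$ and $\xi$ as in Proposition \ref{pair}, and put $\Lambda:=B_\xi$. Lift $e$ to an idempotent of $\Lambda$, again denoted by $e$.

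(a) By \eqref{resolution}, the module $M$ is generated by $Me$. Hence $I\subset\Lambda e\Lambda$, and $\Lambda/\Lambda e\Lambda\simeq B/BeB\simeq A$. The ideal $eIe$ of $e\Lambda e$ has square zero, and the quotient by it is $eBe=K$. In particular, the simple $\Lambda$-modules are $S_e$ and the simple $A$-modules.

(c) Let $S$ be a simple $A$-module and $T$ any simple $\Lambda$-module. By Proposition \ref{pair}(c),
\[F^j(S,T)=\Hom_B(S,N)\otimes\Ext^j_B(M,T).\]
Thus $F^{d-1}(S,T)=0$ by Proposition \ref{pair}(b). The map $\partial:F^{d-2}(S,T)\to\Ext^d_B(S,T)$ is surjective by Proposition \ref{pair}(d). Now Proposition \ref{extension}(a) gives $\Ext^d_\Lambda(S,T)=0$. Since $T$ was arbitrary, $\pd_\Lambda S\le d-1$.

(b) Let $T$ be a simple $\Lambda$-module. Since $\pd_BS_e\le1$, Propositions \ref{extension}(a) and \ref{pair}(c) give
\begin{equation}\label{new simple}
\Ext^i_\Lambda(S_e,T)\simeq F^{i-1}(S_e,T)\simeq DL\otimes\Ext^{i-2}_B(M,T)\qquad(i\ge2).
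\end{equation}
This vanishes for $i>d$. Together with (c), it follows that $\gl\Lambda\le d$. Propositions \ref{extension}(b) and \ref{pair}(a) give $\det C_\Lambda=\det C_B=\det C_A$.

(d) By (c), a simple module $T$ has $\id_\Lambda T\le d-1$ if and only if $\Ext^d_\Lambda(S_e,T)=0$. For $T=S_e$ this group vanishes by \eqref{new simple}, because $S_e$ is injective over $B$ and $d-2\ge1$.

Let $T$ be a simple $A$-module. Then $\Hom_B(eB,T)=0$, so \eqref{resolution} gives
\[\Ext^{d-2}_B(M,T)\simeq\Ext^{d-3}_A(\Omega^3(DA),T)\simeq\Ext^d_A(DA,T).\]
For $d=3$, the second isomorphism uses that the resolution of $DA$ is minimal and that $T$ is simple. Therefore
\begin{equation}\label{top}
\Ext^d_\Lambda(S_e,T)\simeq DL\otimes\Ext^d_A(DA,T),
\end{equation}
which is zero if $\id_AT\le d-1$.\qed

\subsection{Proofs of Theorem \ref{main2} and Corollary \ref{main3}}

We first prove Theorem \ref{main2}. Apply Theorem \ref{main1} to $A$ to obtain $(\Lambda,e)$. Apply it again to $\Lambda^{\rm op}$, and call the result $(\Gamma^{\rm op},e')$. Passing to the opposite algebra preserves the global dimension. It also preserves the Cartan determinant, because it replaces the Cartan matrix by a conjugate of its transpose under a diagonal matrix. Hence $\gl\Gamma\le d$ and $\det C_\Gamma=\det C_A$.

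By part (c) for the second step, every simple $\Gamma$-module other than $S_{e'}$ has injective dimension at most $d-1$. By part (c) for the first step and part (d) for the second, every simple $\Gamma$-module other than $S_e$ has projective dimension at most $d-1$. So $\Ext^d_\Gamma(S,T)=0$ unless $(S,T)=(S_e,S_{e'})$.\qed

\medskip
Now we prove Corollary \ref{main3}. Clearly (a) implies (b) and (d). The converse implications are Theorems \ref{main1} and \ref{main2} for $d=3$.

Let $(\Lambda,e)$ be almost two-dimensional, and let $c\ge1$ be the multiplicity of $S_e$ in $e\Lambda$. Since $E_\Lambda=C_\Lambda^{-1}$, Cramer's rule gives
\[c=\det E_{\Lambda,e}\cdot\det C_\Lambda.\]
As $\det C_\Lambda=\pm1$, conditions (b) and (c) are equivalent.\qed

\end{document}
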